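\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ul}{\underline}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
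\newcommand{\fib}{\mathrm{fib}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\TPR}{\mathrm{TPR}}

\begin{document}
\title{Real Topological Hochschild Homology of Rings with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute $\THR$ of perfectoid rings with an arbitrary involution, as expected by Hornbostel and Park.
We then construct motivic filtrations for $\THR$ and $\TCR$ of all commutative rings with involution.
They converge when an explicit ideal is nilpotent, for example for all finitely generated rings.
For countable rings, this condition is also necessary for convergence to $2$-complete $\THR$.
The same ideal governs the completeness of the real Hochschild-Kostant-Rosenberg filtration.
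\end{abstract}
\maketitle

\section{Introduction}

This article takes up a question left open by Hornbostel and Park in \cite{HP}.
They computed the real topological Hochschild homology $\THR$ of perfectoid rings with trivial involution, refining \cite[Theorem 6.1]{BMS19}.
Park \cite{Par23} went on to treat quasiregular semiperfectoid rings and motivic filtrations, again for the trivial involution.
We remove this restriction.

There are two reasons for doing so.
Hermitian forms, as opposed to symmetric ones, require a nontrivial involution, so trace methods for them need $\THR$ in this generality.
Moreover, any equivariant faithfully flat cover of a ring with nontrivial involution has a nontrivial involution.
The descent method of Bhatt-Morrow-Scholze therefore cannot start until the local case is understood.

\medskip

We fix a prime $p$ and write $G=\Z/2$ and $\rho=1+\sigma$.
The main case is $p=2$, since the geometric fixed points of $\THR(A;\Z_p)$ vanish for odd $p$.
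The first result extends the main theorem \cite[Theorem 1.2]{HP} to all involutions.
This was expected in the last remark of \cite[\S 5]{HP}, where two families of perfect $\F_p$-algebras are treated.

\begin{thm}[see Theorem \ref{perfectoid}]\label{introA}
Let $R$ be a perfectoid ring with an arbitrary involution.
Then there is an equivalence of associative $G$-equivariant ring spectra
\[
\THR(R;\Z_p)\simeq T_{\rH\ul{R}}(S^{1+\sigma})=\bigoplus_{n=0}^\infty\Sigma^{n+n\sigma}\rH\ul{R}.
\]
More precisely, $R^G$ is perfectoid, and $\THR(R;\Z_p)$ is naturally the base change of $\THR(R^G;\Z_p)$ along $\rH\ul{R^G}\to\rH\ul{R}$.
\end{thm}

Definition \ref{def:real} introduces \emph{real quasiregular semiperfectoid rings}.
They include the perfectoid rings with any involution and the quasiregular semiperfectoid rings with trivial involution.
So the next result contains \cite[Theorem 1.2]{Par23}.

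\begin{thm}[see Theorem \ref{qrsp}]\label{introB}
If $S$ is real quasiregular semiperfectoid, then the odd slices of $\THR(S;\Z_p)$ vanish, and its $2n$th slice is $\Sigma^{n\rho}\rH\ul{\pi_{2n}\THH(S;\Z_p)}$.
The corresponding statements hold for $\TCR^-$ and $\TPR$.
\end{thm}

The conclusion fails for some quasiregular semiperfectoid $\F_2$-algebras with involution, see Example \ref{notqrsp}.
Nevertheless, we obtain motivic filtrations without any regularity assumption.
For a ring $A$ with involution $a\mapsto\bar a$, set
\[
A^\phi:=A^G/\{a+\bar a:a\in A\}.
\]
The norm $\nu\colon A\to A^\phi$, $a\mapsto a\bar a$, is a ring homomorphism.
For a map $k\to A$ of rings with involution, we define
\begin{equation}\label{defJ}
J(A/k):=\ker\big(A^\phi\otimes_{k^\phi\otimes_kA}A^\phi\to A^\phi\big),
\qquad J(A):=J(A/\Z),
\end{equation}
with ordinary tensor products formed using $\nu$.
The ideal $J(A)$ is nilpotent if $A$ is finitely generated over $\Z$ or $\Z_p$.
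For the trivial involution, it is nilpotent whenever $A/2$ is finite over its subring of squares, see Remark \ref{finite}.

\begin{thm}[see Theorem \ref{motivic}]\label{introC}
Let $A$ be any commutative ring with involution, and let $X$ be $\THR(-;\Z_p)$ or $\TCR(-;\Z_p)$.
There are a natural complete filtered $G$-spectrum $(\Fil^nX(A))_{n\geq0}$ and a natural map $X(A)\to\Fil^0X(A)$, with
\[
\gr^n\THR(A;\Z_p)\simeq\Sigma^{n\rho}\ul{\cN}^n(A),
\qquad
\gr^n\TCR(A;\Z_p)\simeq\Sigma^{n\rho}\ul{\Z_p(n)}(A).
\]
Here $\ul{\cN}^n(A)$ and $\ul{\Z_p(n)}(A)$ are complexes of $\ul{\Z}$-modules, whose underlying complexes are $\gr^n\THH(A;\Z_p)[-2n]$ and the syntomic complex $\Z_p(n)(A)$.

The map $X(A)\to\Fil^0X(A)$ is an equivalence if $p$ is odd or $J(A)$ is nilpotent.
For countable $A$ and $X=\THR(-;\Z_2)$, it is an equivalence if and only if $J(A)$ is nilpotent.
\end{thm}

For the trivial involution, the graded pieces are the constant Mackey functors on the usual complexes, as in \cite[Theorem 1.1]{Par23}, but $A$ need not be quasisyntomic.
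We also obtain filtrations on $\TCR^-$ and $\TPR$.
We prove these to be exhaustive only for real quasisyntomic rings, under the same condition on $p$ or $J(A)$.

The last result improves the completeness statement of \cite[Theorem 1.1]{HP}.

\begin{thm}[see Theorem \ref{HKR}]\label{introD}
For a map $k\to A$ of commutative rings with involution, $\HR(A/k)$ has a natural filtration with $\gr^n\simeq\Sym_A^n(\Sigma^\sigma\L_{A/k})$.
It is complete if $J(A/k)$ is nilpotent.
The converse holds if $A$ is countable.
\end{thm}

For trivial involutions this is the filtration of \cite{HP}.
Its completeness was known if $2$ is invertible, if $A$ is smooth, or if the Frobenius of $A/2$ is surjective \cite[Theorem 6.20]{Par23}.
The ideal $J(A/k)$ is nilpotent in all three cases.
We do not know whether countability can be dropped from the two converse statements.

\medskip

Yang \cite{Yang} developed the involutive cotangent complex, and used a universal property to construct a filtration on $\HR$ with the graded pieces of Theorem \ref{introD}.
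She left its completeness open.
Our construction is Quillen's adic filtration \cite{Qui}, and we do not compare the two.
Angelini-Knoll, Kong, and Quigley \cite{AKQ} define a motivic filtration by mapping to strongly even rings.
Such maps identify $a$ with $\bar a$, so that approach differs from ours for nontrivial involutions.
Our filtrations combine the descent method of \cite{BMS19} with left Kan extension as in \cite{AMMN} and \cite{BL}.

Example \ref{infinite} shows that $\THR(-;\Z_2)$ fails descent along a quasisyntomic cover of $\F_2[x_1,x_2,\ldots]$.
Thus the sheaf property stated in \cite[Theorem 1.3]{Par23} needs a finiteness hypothesis at $p=2$.
We do not use that statement.

\medskip

All rings are commutative, and we use homological indexing.
For a $\Z[G]$-module $M$, the \emph{fixed point functor} $\ul{M}$ is the Mackey functor with values $M$ and $M^G$.
From now on we identify Mackey functors with their Eilenberg-MacLane spectra.
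The functor $\iota$ sends a complex to the corresponding complex of constant Mackey functors.
For a $G$-spectrum $X$, we write $X/p$ for the cofiber of $p$.

\section{Slices and fixed point functors}\label{sec2}

Let $i^*X$ and $\Phi X$ be the underlying spectrum and the geometric fixed points of a $G$-spectrum $X$.
We write $\ul{\pi}_VX$ for its homotopy Mackey functors and $\pi_V^GX$ for their values at $G/G$.
Connectivity and discreteness refer to the $\ul{\pi}_jX$ with $j\in\Z$.
Thus $X$ is $n$-connective if and only if $i^*X$ and $\Phi X$ are.

Let $P_n$ be the regular slice filtration, see \cite[\S 3]{HP}.
The $2n$th slice of $X$ is $\Sigma^{n\rho}\ul{\pi}_{n\rho}X$, and the odd slices vanish if $i^*X$ is even.
For $n\geq0$, the spectrum $P_{2n}X$ is $n$-connective.
For $n\leq0$, it is $2n$-connective, and $X/P_{2n}X$ has no homotopy in degrees $\geq n$.

\begin{lem}\label{realization}
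Geometric realization commutes with sequential limits of uniformly bounded below simplicial $G$-spectra.
In particular, it commutes with $p$-completion of uniformly bounded below simplicial $G$-spectra.
\end{lem}
\begin{proof}
The realization of a connective simplicial object differs from its $m$-skeleton by an $(m+1)$-connective object.
The $m$-skeleton commutes with limits by stability, and a sequential limit lowers connectivity by at most one.
Now let $m$ grow.
\end{proof}

The following is a variant of Greenlees' characterization \cite{Gre} of strong evenness.

\begin{df}
A $G$-spectrum $X$ is \emph{fixed point even} if, for every $n\in\Z$,
\[
\pi_{2n-1}i^*X=\pi_{n\rho-1}^GX=\pi_{n\rho-3}^GX=0.
\]
\end{df}

\begin{lem}\label{even}
\begin{enumerate}
\item[\textup{(1)}] A Mackey functor $M$ is a fixed point functor if and only if $\Sigma^{2-2\sigma}M$ is discrete. In this case, $\Sigma^{n\rho}M$ is fixed point even for all $n$.
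\item[\textup{(2)}] If $X$ is fixed point even, then $\ul{\pi}_{n\rho}X$ is a fixed point functor for all $n$.
\item[\textup{(3)}] Fixed point even spectra are closed under extensions and filtered colimits, and $\ul{\pi}_{n\rho}$ sends cofiber sequences of them to short exact sequences.
\item[\textup{(4)}] If the bottom term and the successive fibers of a tower $(X_m)$ are fixed point even, then so is $\lim X_m$, and $\ul{\pi}_{n\rho}\lim X_m=\lim\ul{\pi}_{n\rho}X_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $w$ be the involution of $M(G/e)$.
For $m\geq1$, the reduced Bredon cohomology $\widetilde H^*(S^{m\sigma};M)$ is computed by the complex
\[
M(G/G)\xrightarrow{\res}M(G/e)\xrightarrow{1-w}M(G/e)\to\cdots
\]
in degrees $0,\ldots,m$.
The spectrum $\Sigma^{2-2\sigma}M$ is connective.
Its only possible higher homotopy groups are $\widetilde H^0(S^{2\sigma};M)$ and $\widetilde H^1(S^{2\sigma};M)$, which proves the first claim.
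For $j=1,3$, the group $\pi^G_{m\rho-j}M$ vanishes if $m\leq0$, and equals $\widetilde H^{j-m}(S^{m\sigma};M)$ if $m\geq1$.
The displayed complex shows that it vanishes for a fixed point functor.

(2) We may take $n=0$.
The kernel of restriction is the image of $\pi^G_\sigma X=\pi^G_{\rho-1}X=0$.
The group $[S(2\sigma)_+,X]^G$ surjects onto $(\pi_0i^*X)^G$.
The cokernel of $\pi_0^GX\to[S(2\sigma)_+,X]^G$ embeds in $\pi_{2\sigma-1}^GX=\pi_{2\rho-3}^GX=0$.

(3) The closure properties and right exactness follow from the definition.
Left exactness can be checked at $G/e$ by (2).

(4) The transition maps are surjective on $\pi_{2n}i^*$, $\pi^G_{n\rho}$, and $\pi^G_{n\rho-2}$, so the relevant $\lim^1$ terms vanish.
\end{proof}

We use the parametrized $S^\sigma$-actions of \cite{QS}.
For such an action, there is a norm cofiber sequence $\Sigma^\sigma X_{hS^\sigma}\to X^{hS^\sigma}\to X^{tS^\sigma}$.

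\begin{lem}\label{circle}
Let $X$ be a connective fixed point even spectrum with $S^\sigma$-action.
Then $X^{hS^\sigma}$ and $X^{tS^\sigma}$ are fixed point even.
Each of their Mackey functors $\ul{\pi}_{n\rho}$ is naturally the limit of a tower of surjections between finite extensions of the $\ul{\pi}_{j\rho}X$.
\end{lem}
\begin{proof}
The space $BS^\sigma$ is $\C P^\infty$ with complex conjugation, which has one cell of type $j\rho$ for each $j\geq0$.
Hence $X^{hS^\sigma}$ is the limit of a tower $X^{(m)}$ with layers $\Sigma^{-j\rho}X$, and $X_{hS^\sigma}$ has an increasing filtration with layers $\Sigma^{j\rho}X$.
Only finitely many of the latter contribute to a given $\ul{\pi}_{n\rho}$.
Finally, $X^{tS^\sigma}$ is the limit of the cofibers of $\Sigma^\sigma X_{hS^\sigma}\to X^{(m)}$, which are extensions of $\Sigma^\rho X_{hS^\sigma}$ by $X^{(m)}$.
Apply Lemma \ref{even}.
\end{proof}

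\section{Real Hochschild homology and descent}\label{sec3}

Write $N$ for the norm from spectra to $G$-spectra, and abbreviate $Ni^*\ul{A}$ to $NA$.
As in \cite[\S 4]{HP}, we have
\[
\THR(A)=\ul{A}\wedge_{NA}\ul{A},\qquad
\HR(A/k)=\THR(A)\wedge_{\THR(k)}\ul{k}.
\]
Both are connective and come with a split augmentation to $\ul{A}$.

\begin{recoll}\label{animated}
For a $G$-set $Y$, let $\Z[Y]$ be the polynomial ring on $Y$ with the induced involution.
Those with $Y$ finite form a category $\Poly^G$.
An \emph{animated ring with involution} is an object of $\mathcal P_\Sigma(\Poly^G)$, compare \cite[\S 4]{HP} and \cite{Yang}.
An ordinary ring $A$ with involution is the realization of its \emph{standard resolution}
\[
A_0=\Z[A],\qquad A_{q+1}=\Z[A_q],
\]
since $A_\bullet\to A$ is split as an augmented simplicial $G$-set.
The functor $A\mapsto\ul{A}$ extends to a conservative functor from animated rings with involution to normed $\ul{\Z}$-algebras.
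It preserves sifted colimits by construction and coproducts because $\ul{\Z[Y]}=\ul{\Z}\wedge(\N^Y)_+$ for finite $Y$.
Hence it preserves all colimits.
Tensor products of rings are derived, except in \eqref{defJ}.

An \emph{$A$-module} means an $\ul{A}$-module in $G$-spectra.
It is \emph{free} if it has the form $A\{Y\}:=\ul{A}\wedge Y_+$ for a $G$-set $Y$.
Let $Q$ range over $\Poly^G$ and $Y$ over finite $G$-sets.
Pairs of a ring and a connective module are freely generated under sifted colimits by the pairs $(Q,Q\{Y\})$.
Maps of rings are generated in the same way by $Q\to Q[Y]$, and augmented algebras by $Q\to Q[Y]\to Q$.
Applying $\ul{(-)}$ to the classical constructions on these generators, we obtain $\Sym^n_A(M)$ and the cotangent complex $\L_{A/k}$.

These satisfy base change, and $\L$ has transitivity sequences.
For a cofiber sequence $M'\to M\to M''$ of connective modules, $\Sym^n_AM$ has a natural finite filtration with layers $\Sym^a_AM'\wedge_A\Sym_A^{n-a}M''$.
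As in \cite[Chapter 25]{SAG}, these facts are checked on generators.
There all modules and subquotients have $G$-stable bases of monomials, so $\ul{(-)}$ preserves the classical exact sequences and tensor products.
If $k$ and $A$ have trivial involution, then $\L_{A/k}$ is $\iota$ applied to the usual cotangent complex.
\end{recoll}

\begin{lem}\label{sym}
Let $A$ be an animated ring with involution and $Y$ a finite $G$-set.
\begin{enumerate}
\item[\textup{(1)}] We have $\Sym_A^n(\Sigma^\rho A\{Y\})\simeq\Sigma^{n\rho}A\{Y^n/\Sigma_n\}$.
\item[\textup{(2)}] If $M$ is a $1$-connective $A$-module, then $\Sym_A^nM$ is $\lceil n/2\rceil$-connective.
\item[\textup{(3)}] If $G$ acts trivially on $Y$, then $\Sigma^{-n\sigma}\Sym_A^n(\Sigma^\sigma A\{Y\})$ is free on the set of $n$-element subsets of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For a pointed simplicial $G$-set $L$, we have $\Sym^n_A(\ul{A}\wedge L)\simeq\ul{A}\wedge(L^{\wedge n}/\Sigma_n)$, since this holds in each simplicial degree.
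For $L=S^V\wedge Y_+$, the space $L^{\wedge n}/\Sigma_n$ is the one-point compactification of
\[
\coprod_{d\in\N^Y,\ \sum d_y=n}\ \prod_{y\in Y}\SP^{d_y}(V),
\]
where $\SP^d(V)=V^d/\Sigma_d$.
For $V=\rho=\C$, the elementary symmetric functions identify each component with $\C^n$.
On a $G$-stable component the involution is conjugate linear, so that component is $n\rho$.
This proves (1).

If $V$ is one-dimensional and $d\geq1$, then the mean and the successive gaps identify $\SP^d(V)$ with $V\times[0,\infty)^{d-1}$.
If some $d_y\geq2$, then adding $t\in[0,\infty]$ to all gaps contracts the compactified component, equivariantly for its stabilizer.
Only the components indexed by $n$-element subsets of $Y$ remain.
This proves (3).
For trivial $V$, a remaining $G$-stable component is a permutation representation of dimension $n$, whose fixed subspace has dimension at least $n/2$.
So (2) holds for $M=\Sigma A\{Y\}$, and in general by taking sifted colimits.
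\end{proof}

\begin{const}\label{adic}
Filtering $Q[Y]$ by the powers of $(Y)$ defines a natural filtration $\Fil^nC$ on $\ul{C}$ for every augmented algebra $A\to C\to A$.
It satisfies
\[
\gr^nC\simeq\Sym_A^n(\L_{C/A}\wedge_CA).
\]

Let $k\mapsto k$, $A\mapsto N_kA$ be the functor on maps $k\to A$ that sends $Q\to Q[Y]$ to $Q[Y]\otimes_QQ[Y]$, with the involution $a\otimes b\mapsto\bar b\otimes\bar a$.
The natural map $\ul{k}\wedge_{Nk}NA\to\ul{N_kA}$ is an equivalence.
On generators this follows from $N(\ul{Q}\wedge(\N^Y)_+)\simeq NQ\wedge(\N^Y\times\N^Y)_+$.
Therefore $\HR(A/k)\simeq\ul{C}$ for the augmented $A$-algebra $C=A\otimes_{N_kA}A$.
On generators we also see that $\L_{N_kA/k}\wedge_{N_kA}A\simeq G_+\wedge\L_{A/k}$.
So $\L_{C/A}\wedge_CA$ is the cofiber $\Sigma^\sigma\L_{A/k}$ of $G_+\wedge\L_{A/k}\to\L_{A/k}$.
We obtain the \emph{real HKR filtration} on $\HR(A/k)$, with
\[
\gr^n\HR(A/k)\simeq\Sym_A^n(\Sigma^\sigma\L_{A/k}).
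\]
For trivial involutions, Lemma \ref{sym}(3) and d\'ecalage identify this with $\Sigma^{n\sigma}\iota(\wedge^n\L_{A/k})$.
\end{const}

The next lemma is an equivariant form of Quillen's convergence theorem \cite{Qui}.

\begin{lem}\label{convergence}
If $\Fil^1C$ is $1$-connective, then $\Fil^nC$ is $\lceil n/2\rceil$-connective for all $n$.
\end{lem}
\begin{proof}
The functor $C\mapsto\Fil^1C$ from augmented $A$-algebras to connective $A$-modules is conservative and preserves sifted colimits.
Its left adjoint is $\Sym_A$.
The resulting monad $\bigoplus_{m\geq1}\Sym^m_A$ preserves $1$-connective modules by Lemma \ref{sym}(2).
The bar resolution therefore writes $C$ as a realization of algebras $\Sym_AM$ with $M$ being $1$-connective.
For these, $\Fil^n=\bigoplus_{m\geq n}\Sym^m_AM$, and Lemma \ref{sym}(2) applies again.
\end{proof}

For the next three statements, $k\to A$ is a map of ordinary rings with involution.
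We let $(\cT,J)$ be either $(\THR(A),J(A))$ or $(\HR(A/k),J(A/k))$.
Let $I$ be the fiber of $\cT\to\ul{A}$, and let $I^m$ be its $m$th smash power over $\cT$.

\begin{lem}\label{pizero}
The module $I$ is connective and $i^*I$ is $1$-connective.
For $m\geq1$ we have $\pi_0^GI^m\cong J^{\otimes m}$, with tensor power over $\pi_0\Phi\cT$.
This group is killed by $2$, and its image in $\pi_0^GI=J$ is $J^m$.
In particular, $I$ is $1$-connective if $\nu\colon A\to A^\phi$ is surjective.
\end{lem}
\begin{proof}
The augmentation is split and is an isomorphism on $\pi_0i^*$.
This gives the connectivity statements, and isotropy separation gives $\pi_0^GI^m=\pi_0\Phi I^m$.
We have $\pi_0\Phi\ul{A}=A^\phi$ and $\Phi NA\simeq A$, and the counit $NA\to\ul{A}$ induces $\nu$, compare \cite{DMPR}.
As $\Phi$ is symmetric monoidal, $\pi_0\Phi\cT$ is the tensor product in \eqref{defJ}.
It is an $\F_2$-algebra, and the claims follow.
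\end{proof}

\begin{const}\label{cover}
For a $G$-set $Y$, let $\Z[Y]_\infty$ be the monoid ring of $\bigoplus_Y\Q_{\geq0}$, obtained from $\Z[Y]$ by adjoining compatible roots of the variables.
With $[r]=\{0,\ldots,r\}$, set
\[
A^{[r]}:=A\otimes_{\Z[A\times[r]]}\Z[A\times[r]]_\infty,
\]
where the variable $x_{a,j}$ maps to $a\in A$.
Then $A^{[\bullet]}$ is the \v Cech nerve of $A\to A^{[0]}$, and it is functorial in $A$.
It has the following properties.
\begin{enumerate}
\item[(a)] The monomials with exponents in $[0,1)$ form a $G$-stable $A$-basis of $A^{[r]}$ that contains $1$.
So $A^{[r]}$ is an ordinary ring with involution, and $\ul{A}\to\ul{A^{[0]}}$ has an $A$-linear retraction.
\item[(b)] The norm $\nu$ of $A^{[r]}$ is surjective.
Indeed, by (a) the ring $(A^{[r]})^\phi$ is generated by $A^G$ and the invariant monomials, and each of these has an invariant square root.
\item[(c)] For the standard resolution, $|A_\bullet^{[r]}|\simeq A^{[r]}$.
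Indeed, $A_\bullet\to A$ is split as an augmented simplicial $G$-set, so the claim holds for each of the three rings in the tensor product.
\end{enumerate}
\end{const}

Let $\cT^{[r]}$ be $\THR(A^{[r]})$ or $\HR(A^{[r]}/k)$, respectively.

\begin{thm}\label{descent}
Consider the map $\cT\to\Tot\cT^{[\bullet]}$.
\begin{enumerate}
\item[\textup{(1)}] It is an equivalence if $J$ is nilpotent, and it is a $p$-adic equivalence if $p$ is odd.
For $\THR$, the same holds with $\THR$ replaced by $\TCR^-=\THR^{hS^\sigma}$ or $\TPR=\THR^{tS^\sigma}$.
\item[\textup{(2)}] If $A$ is countable and the map is a $2$-adic equivalence, then $J$ is nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
For $\THR$ we work with modules with $S^\sigma$-action, the action on $\ul{A}$ being trivial.
Let $E$ be the forgetful functor to $G$-spectra or, for $\THR$, the functor $(-)_{hS^\sigma}$.
For a $\cT$-module $M$, set
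\[
\delta(M):=\fib\big(E(M)\to\Tot E(M\wedge_\cT\cT^{[\bullet]})\big).
\]
Since $\cT^{[\bullet]}$ is the \v Cech nerve of $\cT\to\cT^{[0]}$, the augmented cosimplicial object $M\to M\wedge_\cT\cT^{[\bullet]}$ is split if $M$ is a $\cT^{[0]}$-module.
In that case $\delta(M)=0$.
An $A$-module $M$ is a retract of the $\cT^{[0]}$-module $M\wedge_AA^{[0]}$ by Construction \ref{cover}(a), so $\delta(M)=0$ as well.
The cofiber of $I^{m+1}\to I^m$ is an $A$-module.
Hence $\delta(\cT)\simeq\lim_m\delta(I^m)$.

We use the following observation.
Let $\cT'$ be a connective commutative ring spectrum and $L\to\cT'$ a map of connective $\cT'$-modules, such that some power $L^d\to\cT'$ is zero on $\ul{\pi}_0$.
Then the tower $(L^m)$ has pro-zero homotopy in each degree.
Indeed, $L^d\to\cT'$ factors through $\tau_{\geq1}\cT'$, so $L^{m+jd}\to L^m$ factors through a $j$-connective module.
In the presence of an action, the tower $(L^m_{hS^\sigma})$ also has pro-zero homotopy.
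This is because each degree is computed by a fixed finite skeleton of $BS^\sigma$, with layers $\Sigma^{j\rho}L^m$.

The map $I\wedge_\cT\cT^{[r]}\to\cT^{[r]}$ factors through the fiber of the augmentation of $\cT^{[r]}$.
That fiber is $1$-connective by Lemma \ref{pizero} and Construction \ref{cover}(b).
The observation gives $\lim_mE(I^m\wedge_\cT\cT^{[r]})=0$.
Consequently,
\begin{equation}\label{obstruction}
\delta(\cT)\simeq\lim_mE(I^m).
\end{equation}

If $J$ is nilpotent, then \eqref{obstruction} vanishes by Lemma \ref{pizero} and the observation.
If $p$ is odd, then $I[1/2]$ is $1$-connective, so $I^m/p$ is $m$-connective and \eqref{obstruction} vanishes modulo $p$.
Homotopy fixed points commute with $\Tot$, and the norm cofiber sequence handles $\TPR$.
This proves (1).

In the situation of (2), we get $\lim_m(I^m)_2^\wedge=0$.
By Lemma \ref{pizero}, $\pi_0^G(I^m)_2^\wedge=J^{\otimes m}$.
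The Milnor sequence shows that $\lim$ and $\lim^1$ of this tower vanish.
A tower of countable abelian groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gray}.
So the tower is pro-zero, and $J^m=0$ for large $m$.
\end{proof}

The following adapts Bhatt's descent argument \cite[Theorem 3.1]{BMS19}.

\begin{lem}\label{grdescent}
We have $\gr^n\HR(A/k)\simeq\Tot\gr^n\HR(A^{[\bullet]}/k)$ for all $n$.
\end{lem}
\begin{proof}
For an $A$-algebra $B$, the transitivity sequence gives $\gr^n\HR(B/k)$ a natural finite filtration with layers
\[
F(B):=\gr^a\HR(A/k)\wedge_A\gr^{n-a}\HR(B/A).
\]
The augmented cosimplicial $A$-module $F(A)\to F(A^{[\bullet]})$ is a retract of its base change to $A^{[0]}$.
The functor $F$ commutes with base change, and $A\to A^{[\bullet]}$ becomes split over $A^{[0]}$.
So $F(A)\to F(A^{[\bullet]})$ is a retract of a split object.
\end{proof}

\begin{thm}\label{HKR}
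The real HKR filtration on $\HR(A/k)$ is complete if $J(A/k)$ is nilpotent.
If $A$ is countable, then the converse holds.
\end{thm}
\begin{proof}
The filtration on each $\HR(A^{[r]}/k)$ is complete by Lemmas \ref{convergence} and \ref{pizero} and Construction \ref{cover}(b).
Lemma \ref{grdescent} therefore gives
\[
\lim_n\HR(A/k)/\Fil^n\simeq\Tot\HR(A^{[\bullet]}/k).
\]
Now apply Theorem \ref{descent}.
\end{proof}

\begin{rmk}\label{finite}
Suppose that $A^\phi$ is generated by $t_1,\ldots,t_d$ as an algebra over $k^\phi\otimes_kA$.
Then $J(A/k)$ is generated by the $t_j\otimes1-1\otimes t_j$.
These have square zero, because $2=0$ and $t_j^2$ is a norm.
So $J(A/k)^{d+1}=0$.
This applies to finitely generated algebras over $\Z$ or $\Z_p$ with a linear involution, since their invariants are finitely generated.
For the trivial involution, $A^\phi=A/2$ and $\nu$ is the Frobenius.

For a finitely generated polynomial $k$-algebra with trivial involutions, our filtration is thus finite, with layers $\Sigma^{n\sigma}\ul{\Omega^n_{A/k}}$.
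Then $\Sigma^{n+1}\gr^n$ is a $(2n+1)$-slice, and $\Sigma^{n+1}\Fil^{n+1}=P_{2n+2}\Sigma^{n+1}\Fil^n$.
This recursion and left Kan extension define the filtration of \cite[\S 4]{HP}, so the two filtrations agree for trivial involutions.
\end{rmk}

\begin{exm}\label{infinite}
Let $A=\F_2[x_1,x_2,\ldots]$ with trivial involution.
The ring $A$ is free over its subring of squares on the squarefree monomials.
So $\prod_{j\leq m}(x_j\otimes1-1\otimes x_j)\neq0$ for all $m$, and $J(A)=J(A/\F_2)$ is not nilpotent.
Hence the real HKR filtration on $\HR(A/\F_2)$ is not complete, and $\THR(-;\Z_2)$ does not satisfy descent along the quasisyntomic cover $A\to A^{[0]}$.
\end{exm}

\section{THR of perfectoid rings}\label{sec4}

The proof of Theorem \ref{perfectoid} has three steps.
\begin{enumerate}
\item[(1)] The kernel of Fontaine's map has an invariant generator. Hence $R^G$ is perfectoid and $\L_{R/R^G}$ vanishes modulo $p$.
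\item[(2)] The real HKR filtration then shows $\HR(R/R^G;\Z_p)\simeq\ul{R}$.
\item[(3)] This spectrum is the quotient of $\THR(R;\Z_p)$ by the periodicity class of $R^G$.
\end{enumerate}

We use the following facts from \cite[\S 3]{BMS18} and \cite[Theorem 3.10]{BS22}.
A ring is perfectoid if and only if it has the form $W(B)/\xi$, where $B$ is a perfect $\F_p$-algebra, $\xi=[\xi_0]+pv$ with $v$ a unit, and $B$ is $\xi_0$-adically complete.
Such a $\xi$ is a nonzerodivisor, and every generator of $(\xi)$ has this form.
A perfectoid ring $R$ has a functorial presentation with $B=R^\flat$, and it has bounded $p$-power torsion.

\begin{lem}\label{perfect}
Let $B$ be a perfect $\F_p$-algebra with involution.
Then $\L_{B/\F_p}=0$, $\ul{W(B)}/p\simeq\ul{B}$, and $H^1(G,W(B))=0$.
\end{lem}
\begin{proof}
The Frobenius is an automorphism of $B$, and it acts by zero on the differentials of a resolution by polynomial $\F_p$-algebras with involution.
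This gives the first claim.
The map $W(B)^G=W(B^G)\to B^G$ is surjective.
This gives the second claim and shows that $p$ acts injectively on $H^1(G,W(B))$.
That group is killed by $2$, which proves the third claim for $p=2$.
For odd $p$, the element $2$ is invertible in $W(B)$.
\end{proof}

For perfectoid Tate rings, the first assertion below is due to Kedlaya and Liu \cite[Theorem 3.3.25]{KL}.

\begin{prop}\label{invariants}
Let $R$ be a perfectoid ring with involution.
Then $R^G$ is perfectoid, $\L_{R/R^G}/p=0$, and $\nu\colon R\to R^\phi$ is surjective.
\end{prop}
\begin{proof}
Write $R=W(B)/\xi$ with $B=R^\flat$, so that $G$ acts on $B$ and preserves the ideal $(\xi)$.
The radical of $(\xi_0)=\ker(B\to R/p)$ is $G$-stable and lies in the Jacobson radical of $B$.
Let $B'$ be the quotient of $B$ by this radical ideal.
It is perfect, and an element of $W(B)$ is a unit if its image in $W(B')$ is.

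After dividing $\xi$ by $v$, we may assume that $\xi$ maps to $p\in W(B')$.
Write $\bar\xi=c\xi$.
Then $c\bar c=1$, and $c$ maps to $1$ in the $p$-torsion free ring $W(B')$.
If $p=2$, let $c_0\in B$ be the reduction of $c$, and replace $\xi$ by $[c_0^{1/2}]\xi$.
Since $c_0\bar c_0=1$, this replaces $c$ by $c/[c_0]$.
It does not change the images of $\xi$ and $c$ in $W(B')$.
So we may also assume $c\equiv1\pmod2$.

For every $p$, the element $(1+c)/2$ now lies in $W(B)$.
It maps to $1\in W(B')$, so it is a unit.
Therefore
\[
\frac{\xi+\bar\xi}{2}=\frac{1+c}{2}\,\xi
\]
is an invariant generator.
From now on we assume $\xi=[\xi_0]+pv\in W(B^G)$.

The ring $B^G$ is perfect, and $v$ is a unit of $W(B^G)$.
As the kernel of a $B^G$-linear endomorphism of $B$, the ring $B^G$ is derived $\xi_0$-complete.
It is also $\xi_0$-adically separated, and hence complete.
So $W(B^G)/\xi$ is perfectoid.
Since $H^1(G,W(B))=0$, this ring is $R^G$, and $\ul{W(B)}/\xi\simeq\ul{R}$.
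Thus
\[
R\simeq W(B)\otimes_{W(B^G)}R^G
\]
as animated rings with involution.
By Lemma \ref{perfect}, $\L_{W(B)/W(B^G)}/p\simeq\L_{B/B^G}=0$, and base change gives $\L_{R/R^G}/p=0$.

For odd $p$ we have $R^\phi=0$.
For $p=2$, the ring $R^\phi$ is a quotient of $R^G/2$, whose Frobenius is surjective.
As $\nu(a)=a^2$ for $a\in R^G$, the norm is surjective.
\end{proof}

\begin{recoll}\label{base}
Let $R$ be a perfectoid ring with trivial involution.
By \cite[Theorem 1.2]{HP} and its proof, there is a class $u\in\pi^G_\rho\THR(R;\Z_p)$ that induces an equivalence of associative $\ul{R}$-algebras $T_{\ul{R}}(S^\rho)\simeq\THR(R;\Z_p)$.
The augmentation kills $u$, so it identifies $\THR(R;\Z_p)/u$ with $\ul{R}$.
By base change, every $R$-algebra $S$ with involution has a natural cofiber sequence
\begin{equation}\label{cofiber}
\Sigma^\rho\THR(S;\Z_p)\xrightarrow{u}\THR(S;\Z_p)\to\HR(S/R;\Z_p).
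\end{equation}
This remains true if $R$ only has bounded $p$-power torsion and $R_p^\wedge$ is perfectoid.
Indeed, $\THR(R)\to\THR(R_p^\wedge)$ is then a $p$-adic equivalence, as one checks on $i^*$ and $\Phi$.
\end{recoll}

\begin{thm}\label{perfectoid}
Let $R$ be a perfectoid ring with involution.
Then the natural map
\[
f\colon\THR(R^G;\Z_p)\wedge_{\ul{R^G}}\ul{R}\to\THR(R;\Z_p)
\]
is an equivalence.
Hence a class $u$ for $R^G$ induces an equivalence of associative $\ul{R}$-algebras $T_{\ul{R}}(S^\rho)\simeq\THR(R;\Z_p)$.
\end{thm}
\begin{proof}
By Proposition \ref{invariants}, we have $J(R/R^G)=0$ and $\L_{R/R^G}/p=0$.
So the real HKR filtration on $\HR(R/R^G)$ is complete, and its layers $\gr^n$ with $n\geq1$ vanish modulo $p$.
Since $\ul{R}$ is $p$-complete, the unit $\ul{R}\to\HR(R/R^G;\Z_p)$ is an equivalence.
By \eqref{cofiber} for the perfectoid ring $R^G$, this unit is the reduction of $f$ modulo $u$.
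Hence the cofiber $M$ of $f$ satisfies $\Sigma^\rho M\simeq M$.
As $M$ is connective, it is $n$-connective for every $n$, and so $M=0$.
The last claim follows from Recollection \ref{base} by base change.
\end{proof}

\section{Motivic filtrations}\label{sec5}

In this section, $\THR$, $\TCR^-$, $\TPR$, $\TCR$, and their nonequivariant versions are $p$-completed.
Following \cite{QS}, we have
\[
\TCR=\fib(\varphi-\can\colon\TCR^-\to\TPR).
\]
For an ordinary ring $S$ with involution, an $S$-module $L$ is \emph{$p$-completely flat} if $L\wedge_SM$ is discrete for every discrete $S$-module $M$ killed by $p$.
The same then holds if $M$ is killed by a power of $p$.

\begin{lem}\label{flat}
Let $S$ be a ring with involution and with bounded $p$-power torsion.
\begin{enumerate}
\item[\textup{(1)}] If $L$ is $p$-completely flat, then $L_p^\wedge$ is a fixed point functor.
\item[\textup{(2)}] If $L$ is connective and $\Sigma^{-1}L$ is $p$-completely flat, then $\Sigma^{-n\rho}\Sym_S^n(\Sigma^\sigma L)$ is $p$-completely flat.
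\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $M$ be a discrete module with bounded $p$-power torsion.
The tower of cofibers $M/p^j$ is pro-isomorphic to the tower of cokernels $M/p^jM$.
Hence $(L\wedge_SM)_p^\wedge$ is the limit of the discrete modules $L\wedge_SM/p^jM$ along surjections, and it is discrete.
We apply this to $M=\ul{S}$ and to $M=\Sigma^{2-2\sigma}\ul{S}$.
The latter is discrete, with values $S$ and the coinvariants $S_G$.
The group $S_G$ has bounded torsion, because the kernel of the trace $S_G\to S$ is killed by $2$.
So $L_p^\wedge$ and $\Sigma^{2-2\sigma}L_p^\wedge$ are discrete, and Lemma \ref{even}(1) applies.

(2) Let $S_1$ be the animated ring $\tau_{\leq0}(S\otimes\F_p)$.
Its discrete modules are the discrete $S$-modules killed by $p$.
They are the additive presheaves on the category of finite free $S_1$-modules.
Since finite free modules are self-dual, the tensor product of modules is computed by the tensor product of functors.
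By Lazard's theorem for functor categories \cite{OR}, an $S$-module is therefore $p$-completely flat if and only if its base change to $S_1$ is a filtered colimit of finite free modules.
Now use base change for $\Sym^n$ and Lemma \ref{sym}(1).
\end{proof}

\begin{df}\label{def:real}
Let $S$ be a ring with involution and with bounded $p$-power torsion.
We do not require $S$ to be $p$-complete.
\begin{enumerate}
\item[(1)] We call $S$ \emph{real quasisyntomic} if $\L_{S/\Z}\wedge_SM$ lies in degrees $0$ and $1$ for every discrete $S$-module $M$ killed by $p$.
\item[(2)] A \emph{base} of $S$ is a ring $R$ with a map $R\to S^G$, such that $R$ has bounded $p$-power torsion, $R_p^\wedge$ is perfectoid, and $\Sigma^{-1}\L_{S/R}$ is $p$-completely flat.
We give $R$ the trivial involution.
\item[(3)] We call $S$ \emph{real quasiregular semiperfectoid} if it has a base, and the Frobenius of $S/pS$ and the norm $\nu\colon S\to S^\phi$ are surjective.
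\end{enumerate}
\end{df}

Polynomial rings on $G$-sets satisfy (1).
Perfectoid rings with involution satisfy (3) by Proposition \ref{invariants}.
For $p$-complete rings with trivial involution, (1) and (3) are the notions of \cite[\S 4]{BMS19}, by Lazard's theorem and \cite[Lemma 4.25]{BMS19}.
Forgetting the involution and $p$-completing turns a ring as in (3) into a quasiregular semiperfectoid ring.

\begin{lem}\label{coverqrsp}
If $A$ is real quasisyntomic, then $A^{[r]}$ is real quasiregular semiperfectoid.
It has the base $R_0:=\Z[t^{\Q_{\geq0}}]/(t-p)$, naturally in $A$.
If $A$ is real quasiregular semiperfectoid with base $R$, then $A$ is real quasisyntomic, and $R$ is also a base of $A^{[r]}$.
\end{lem}
\begin{proof}
Set $S=A^{[r]}$.
The conditions on torsion, Frobenius, and norm follow from Construction \ref{cover}.
The ring $R_0$ is free over $\Z$ and has perfectoid $p$-completion.
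It maps to $S^G$ by sending $t^a$ to $x_{p,0}^a$.

For a $G$-set $Y$, the ring $\Z[Y]_\infty\otimes\F_p$ is perfect.
By Lemma \ref{perfect}, $\L_{\Z[Y]_\infty/\Z}/p=0$.
Hence $\L_{\Z[Y]_\infty/\Z[Y]}$ is $p$-adically the suspension of a free module.
The map $A\otimes R_0\to S$ is a base change of $\Z[Y]\to\Z[Y]_\infty$, with $Y=(A\times[r])\setminus\{(p,0)\}$.
For discrete $M$ killed by $p$, the cofiber sequence
\[
\L_{A/\Z}\wedge_AS\to\L_{S/R_0}\to\L_{S/A\otimes R_0}
\]
now shows that $\L_{S/R_0}\wedge_SM$ lies in degrees $0$ and $1$.

To exclude degree $0$, let $C=\Z[A\times[r]]_\infty$.
The map $\ul{C}\to\ul{S}$ is an epimorphism of Mackey functors, being a base change of $\ul{\Z[A\times[r]]}\to\ul{A}$.
So the augmented $S$-algebra $S\otimes_CS$ has $1$-connective $\Fil^1$.
By Lemma \ref{convergence}, its layer $\gr^1=\L_{S/C}$ is $1$-connective.
As $\L_{C/\Z}/p=0$, transitivity shows that $\L_{S/\Z}/p$, and hence $\L_{S/R_0}/p$, is $1$-connective.
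Thus $R_0$ is a base.

For a base $R$ of $A$, we have $(\L_{R/\Z})_p^\wedge\simeq\Sigma\ul{R_p^\wedge}$ by \cite[Proposition 4.19]{BMS19}.
Moreover, $\L_{S/A}$ is $p$-adically the suspension of a free module.
The last two claims follow by transitivity.
\end{proof}

\begin{thm}\label{qrsp}
Let $S$ be real quasiregular semiperfectoid.
Then $\THR(S)$, $\TCR^-(S)$, and $\TPR(S)$ are fixed point even.
Their Mackey functors $\ul{\pi}_{n\rho}$ are
\[
\ul{\pi_{2n}\THH(S)},\qquad\ul{\pi_{2n}\TC^-(S)},\qquad\ul{\pi_{2n}\TP(S)},
\]
where $G$ acts on these groups through the involution of $S$.
For a base $R$, the first one has a finite filtration, natural in the $R$-algebra $S$, with layers $\Sigma^{-j\rho}\gr^j\HR(S/R;\Z_p)$ for $0\leq j\leq n$.
\end{thm}
\begin{proof}
By Lemmas \ref{convergence} and \ref{pizero}, $\Fil^j\HR(S/R;\Z_p)$ is $\lceil j/2\rceil$-connective.
By Lemma \ref{flat}, $\Sigma^{-j\rho}\gr^j\HR(S/R;\Z_p)$ is a fixed point functor.
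Lemma \ref{even} shows that $\HR(S/R;\Z_p)$ is fixed point even, with this functor as its $\ul{\pi}_{j\rho}$.
By \eqref{cofiber}, the powers of $u$ give a complete filtration on $\THR(S)$ with layers $\Sigma^{m\rho}\HR(S/R;\Z_p)$ for $m\geq0$.
Lemma \ref{even} yields the evenness of $\THR(S)$ and the finite filtration.
Lemma \ref{circle} yields the evenness of $\TCR^-(S)$ and $\TPR(S)$.

It remains to identify the action at $G/e$.
If the involution is trivial, then the layers above are constant Mackey functors by Construction \ref{adic}.
Constant functors are closed under extensions and limits, so the action is trivial.
In general, $G$ acts on $\THH(S)=S^1\otimes S$ diagonally, by reflection of the circle and by the involution of $S$.
The action on $\ul{\pi}_{n\rho}(G/e)$ is therefore the product of the action induced by the involution and the action obtained from $S_p^\wedge$ with the trivial involution.
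We have just seen that the latter is trivial.
The same reasoning applies to $\TC^-$ and $\TP$.
\end{proof}

\begin{exm}\label{notqrsp}
Let $B=\F_2[x^{1/2^\infty},y^{1/2^\infty}]$ with $\bar x=y$, and let $S=B/(x+y)$.
As a quotient of a perfect ring by a nonzerodivisor, $S$ is quasiregular semiperfectoid.
Every Tate cohomology group of $B$ is free of rank one over $B^\phi=\F_2[(xy)^{1/2^\infty}]$, and the trace $x+y$ acts on it by zero.
The long exact sequence shows that $S^\phi$ is free of rank two over $B^\phi$, and the image of $\nu$ in $S^\phi$ is $B^\phi$.
So $J(S)\neq0$.
By Lemma \ref{pizero}, the restriction map of $\ul{\pi}_0\THR(S)$ is not injective, so the zeroth slice is not a fixed point functor.
The ideal $J(S)$ is nevertheless nilpotent by Remark \ref{finite}.
\end{exm}

\begin{const}\label{filtration}
Let $S$ be real quasiregular semiperfectoid.
For $X=\THR$, $\TCR^-$, or $\TPR$, set $F^nX(S):=P_{2n}X(S)$.
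Also set
\[
F^n\TCR(S):=\fib\big(\varphi-\can\colon P_{2n}\TCR^-(S)\to P_{2n}\TPR(S)\big).
\]
By Theorem \ref{qrsp}, $F^n/F^{n+1}$ is naturally $\Sigma^{n\rho}\ul{C}_X^n(S)$ for a complex of $\ul{\Z}$-modules $\ul{C}_X^n(S)$.
In the first three cases this is $\ul{\pi_{2n}i^*X(S)}$.
In the last case it is
\[
\big[\,\ul{\pi_{2n}\TC^-(S)}\xrightarrow{\varphi-\can}\ul{\pi_{2n}\TP(S)}\,\big]
\]
in degrees $0$ and $-1$.

Now let $A$ be any ring with involution, with standard resolution $A_\bullet$.
The rings $A_q^{[r]}$ are real quasiregular semiperfectoid by Lemma \ref{coverqrsp}.
We define
\[
\Fil^nX(A):=\mathrm{Tot}_r\,|F^nX(A_\bullet^{[r]})|,
\qquad
\ul{\mathcal C}_X^n(A):=\mathrm{Tot}_r\,|\ul{C}_X^n(A_\bullet^{[r]})|.
\]
For $X=\THR$ and $X=\TCR$, the latter complexes are the $\ul{\cN}^n(A)$ and $\ul{\Z_p(n)}(A)$ of Theorem \ref{introC}.
\end{const}

We recall one nonequivariant input from \cite[\S 5]{AMMN} and \cite[\S\S 6.2, 7.4]{BL}.
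The functors $\cN^n:=\gr^n\THH[-2n]$ and $\Z_p(n)$ of \cite{BMS19} extend to all animated rings, with values in $p$-complete complexes.
The extensions depend only on the derived $p$-completion, preserve sifted colimits, and satisfy flat descent.
On quasiregular semiperfectoid rings, they are the underlying complexes of $\ul{C}^n_{\THR}$ and $\ul{C}^n_{\TCR}$.

\begin{thm}\label{motivic}
Let $A$ be a ring with involution, and let $X$ be $\THR$, $\TCR^-$, $\TPR$, or $\TCR$.
\begin{enumerate}
\item[\textup{(1)}] The filtration $\Fil^\bullet X(A)$ is complete, and $\gr^nX(A)\simeq\Sigma^{n\rho}\ul{\mathcal C}_X^n(A)$.
For the trivial involution, $\ul{\mathcal C}_X^n(A)\simeq\iota i^*\ul{\mathcal C}_X^n(A)$.
\item[\textup{(2)}] We have $i^*\ul{\cN}^n(A)\simeq\cN^n(A)$ and $i^*\ul{\Z_p(n)}(A)\simeq\Z_p(n)(A)$.
\item[\textup{(3)}] For $X=\THR$ or $\TCR$, there is a natural map $X(A)\to\Fil^0X(A)$.
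It is an equivalence if $p$ is odd or $J(A)$ is nilpotent.
If $X=\THR$, $p=2$, and $A$ is countable, then it is an equivalence only if $J(A)$ is nilpotent.
\item[\textup{(4)}] If $A$ is real quasisyntomic, then $\Fil^nX(A)\simeq\Tot F^nX(A^{[\bullet]})$.
If moreover $p$ is odd or $J(A)$ is nilpotent, then $\mathrm{colim}_{n\to-\infty}\Fil^nX(A)\simeq X(A)$ for all four functors.
\item[\textup{(5)}] If $A$ is real quasiregular semiperfectoid, then $\Fil^nX(A)\simeq F^nX(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For $n\geq0$, the spectrum $|F^nX(A_\bullet^{[r]})|$ is $(n-1)$-connective.
So its limit over $n$ vanishes, and the same holds after totalization.
The graded pieces are as stated because realization and totalization are exact.
If the involution of $A$ is trivial, then so are those of the $A_q^{[r]}$.
All Mackey functors involved are then constant by Theorem \ref{qrsp}, and $\iota$ preserves limits and colimits of complexes.

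(2) The realizations are $p$-complete by Lemma \ref{realization}.
Construction \ref{cover}(c) and the recalled properties give
\[
\mathrm{Tot}_r\,|\cN^n(A_\bullet^{[r]})|\simeq\Tot\cN^n(A^{[\bullet]})\simeq\cN^n(A),
\]
and likewise for $\Z_p(n)$.

(3) Let $S$ be real quasiregular semiperfectoid.
Then $F^0\THR(S)=\THR(S)$ by connectivity.
The spectrum $\TC(S)$ is $(-1)$-connective \cite[\S 2]{CMM}, and $\TC^-(S)$ and $\TP(S)$ are even.
So $\varphi-\can$ is an isomorphism on $\pi_{2n}$ for $n<0$.
By Theorem \ref{qrsp}, it is an equivalence on all negative slices.
Hence $F^0\TCR(S)\simeq\TCR(S)$.

Next, $X$ preserves realizations of animated rings with involution.
For $\THR$, this follows from the uncompleted statement and Lemma \ref{realization}.
For $\TCR$, we argue as for $\TC$ in \cite{CMM}, using the equivalence of Borel and genuine real cyclotomic spectra in the bounded below case \cite{QS}.
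It writes $\TCR$ as the $p$-completed fiber of an endomorphism of $\mathrm{TRR}$.
Here $\mathrm{TRR}$ is the limit of a tower whose layers are the parametrized homotopy orbits of $\THR$ under the groups $C_{p^j}$.
Each stage of this tower is connective and preserves realizations, so Lemma \ref{realization} applies.

By Construction \ref{cover}(c), we obtain $\Fil^0X(A)\simeq\Tot X(A^{[\bullet]})$.
This gives the natural map, and Theorem \ref{descent} gives the remaining claims.

(4) Fix a base $R$, and regard $F^nX$ as a functor on the real quasiregular semiperfectoid rings with base $R$.
It is built from the functors $\gr^j\HR(-/R;\Z_p)$ by representation suspensions, finite limits, and sequential limits of uniformly bounded below functors.
Indeed, $P_{2n}$ is the limit of its slice tower, and the slices are described by Theorem \ref{qrsp} and Lemma \ref{circle}.
The functors $\gr^j\HR(-/R;\Z_p)$ preserve realizations.
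Taking $R=R_0$ and using Lemmas \ref{realization} and \ref{coverqrsp}, we get
\[
|F^nX(A_\bullet^{[r]})|\simeq F^nX(A^{[r]}).
\]
This proves the first claim.
For $n\leq0$, the cofiber of $\Fil^nX(A)\to\Tot X(A^{[\bullet]})$ has no homotopy in degrees $\geq n$, since this holds termwise.
So its colimit vanishes, and Theorem \ref{descent} proves the second claim.

(5) Let $R$ be a base of $A$, and hence of all $A^{[r]}$.
The functors $\gr^j\HR(-/R;\Z_p)$ satisfy descent along $A\to A^{[\bullet]}$ by Lemma \ref{grdescent}.
By the description of $F^nX$ in the proof of (4), so does $F^nX$.
Together with (4), this gives $\Fil^nX(A)\simeq F^nX(A)$.
\end{proof}

\end{document}
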